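\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^{n-1}}
\def\E{\mathbb{E}}
\def\haus{\mathcal{H}^{n-1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Capacitary worn stones without a centroid condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $n\ge4$, a convex body whose cone capacitary measure is uniform on the sphere is a ball centred at the origin. Nothing is assumed about the smoothness, the symmetry or the position of the body. In these dimensions this removes the centroid hypothesis from a theorem of Crasta and Fragal\`a. The same conclusion holds for the Riesz capacity with kernel $|x|^{1-n}$ in every dimension $n\ge 3$. The proof combines a second variation along projective maps with a reverse H\"older inequality for support functions taken at the entropy point.
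\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to determine the stationary shapes of the capacitary version of Firey's model of worn stones, when their position is not known in advance.

In Firey's model \cite{firey} a convex body moves with normal speed proportional to its Gaussian curvature. The bodies which keep their shape are those whose cone volume measure $h_KS_K$ is uniform on the sphere, where $h_K$ is the support function and $S_K$ the surface area measure. Firey proved that the centrally symmetric ones are balls, and conjectured that symmetry is superfluous. For bodies with centroid at the origin the conclusion follows from the Blaschke--Santal\'o inequality, see \cite{GuanNi}. The general case needed different ideas. It was settled by Andrews \cite{A99} in $\R^3$ and by Brendle, Choi and Daskalopoulos \cite{BCD} in all dimensions; see \cite{Sar, IM} for later approaches.

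Crasta and Fragal\`a \cite{CF} replaced volume by torsional rigidity, by the first Dirichlet eigenvalue, or by Newtonian capacity. In the last case $n \geq 3$, and the role of $S_K$ is taken by Jerison's capacitary measure $\mu_K$. This is the image under the Gauss map $\nu$ of the measure $|\nabla u_K|^2\,d\haus$ on $\partial K$, where $u_K$ is the capacitary potential. The \emph{cone capacitary measure} is $\eta_K:=h_K\mu_K$, and the stationary shapes are the solutions of
\begin{equation}\label{f:eq}
\eta_K=c\,\haus\quad\text{on }\Sph,\qquad c>0 .
\end{equation}
For each of the three functionals, the rigidity theorems of \cite{CF} state that a convex body with uniform cone measure is a ball, \emph{provided its centroid is the origin}. Whether this hypothesis is necessary is left open there; the question is stated for torsion, the model case of that paper. It is the counterpart of Firey's conjecture.

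Subsequent work on uniqueness has mostly concerned origin-symmetric bodies. In this class, Liu, Lu and Sun \cite{LLS} proved logarithmic Brunn--Minkowski inequalities for torsion and for the eigenvalue, and deduced that the corresponding cone measures determine the body; existence results had been obtained in \cite{LU}. Capacity behaves differently, because flat sets have positive capacity. It is shown in \cite{CF2} that its logarithmic Brunn--Minkowski inequality is false, and that $\eta_K$ does not determine $K$, even among smooth symmetric bodies. Hence rigidity for \eqref{f:eq} cannot come from a general uniqueness principle. To our knowledge, the result of \cite{CF} is the best one available for this equation.

In Theorem \ref{t:main} we prove that, for every $n\ge4$, the only convex bodies satisfying \eqref{f:eq} are the balls centred at the origin. We do not even require that $K$ contain the origin. For smooth bodies this gives the symmetry of the exterior overdetermined problem considered in \cite{CF}, see Corollary \ref{c:smooth}. In Theorem \ref{t:riesz} we obtain the same result, for every $n\ge3$, for the capacity associated with the square root of the Laplacian. Newtonian capacity in $\R^3$ is not covered, for the reason explained in Section~\ref{sec:final}.

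Let us describe the method. Equation \eqref{f:eq} does fix the position of $K$: it forces the origin to be the \emph{entropy point} of Guan and Ni \cite{GuanNi}. However, the Blaschke--Santal\'o and affine isoperimetric inequalities used in \cite{CF} are not available at this point, and we replace them by two other estimates.

The first is an upper bound for the capacity of a solution. We compare $K$ with its projective images through Minkowski's inequality for capacity, and we estimate the capacity of these images by transporting the equilibrium measure. The choice of variations is suggested by the work of Ivaki and Milman \cite{IM} on volume, whose test functions are the infinitesimal form of these maps. Our argument needs no regularity of $K$.

The second estimate is purely geometric. It bounds from below the harmonic mean of a support function taken at the entropy point, and so yields a lower bound for the capacity of a solution. It rests on a theorem of Guan and Ma \cite{GM}, by which $1/h_K$ is the density of the first area measure of another convex body. The two bounds are compatible only for balls.

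\bigskip
{\bf Outline of the paper.} Section \ref{sec:prel} collects the background and reduces \eqref{f:eq} to a variational inequality. In Section \ref{sec:rig} we state the rigidity theorems and derive them from three propositions, which are proved in Sections \ref{sec:holder} and \ref{sec:proj}. Section \ref{sec:final} discusses the remaining case.

\section{Cone capacitary measures and related inequalities}\label{sec:prel}

Throughout, $n\ge3$, and a convex body is a compact convex subset of $\R^n$ with nonempty interior. We write $B$ for the unit ball and $\av{f}$ for the mean value of $f$ on $\Sph$. Support functions are regarded as $1$-homogeneous functions on $\R^n$. We denote their Euclidean gradient by $Dh$ and their spherical gradient by $\nabla h$, so that $Dh=h\xi+\nabla h$ on $\Sph$. For a.e.\ $\xi$, the point $Dh_K(\xi)$ is the unique maximizer of $x\cdot\xi$ on $K$, see \cite{Sch}.

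If $F$ is locally Lipschitz and positively homogeneous of degree $j\ge1$, the divergence theorem on $B$ gives
\begin{equation}\label{f:div}
\av{DF}=(n+j-1)\av{F\xi}.
\end{equation}
In particular the \emph{Steiner point} $n\av{h_K\xi}=\av{Dh_K}$ belongs to $K$.

Every convex body $K$ has a unique interior point $z$, its \emph{entropy point}, such that $\av{\xi/h_{K-z}}=0$; see \cite[Section 2]{GuanNi}. It is the maximizer of the strictly concave function $z\mapsto\av{\log h_{K-z}}$. Under Hausdorff convergence of convex bodies these functions converge locally uniformly in the interior of the limit, so the entropy point depends continuously on the body.

For $0<p<n$ let
\[
I_p(K):=\min\iint|x-y|^{-p}\,d\omega(x)\,d\omega(y),\qquad
r_p(K):=\Big(\frac{I_p(B)}{I_p(K)}\Big)^{1/p},
\]
where the minimum is over probability measures on $K$. The minimizer $\omega_K$ is the equilibrium measure, and its potential equals $I_p(K)$ at $\omega_K$-almost every point \cite{Lan}. The Riesz $p$-capacity of $K$ is a constant multiple of $r_p(K)^p$. We are interested in two exponents.

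\begin{itemize}
\item[--] For $p=n-2$ we have the Newtonian capacity. We set $\mu_{p,K}:=\mu_K$.
\item[--] For $p=n-1$ we have the capacity associated with $(-\Delta)^{1/2}$. We denote by $\mu_{p,K}$ its first variation measure under Minkowski addition, constructed in \cite{RMink}.
\end{itemize}
In both cases $\mu_{p,K}$ is a finite positive measure on $\Sph$, and Minkowski's inequality
\begin{equation}\label{f:mink}
\frac{r_p(L)}{r_p(K)}\le\frac{\int_{\Sph}h_L\,d\mu_{p,K}}{\int_{\Sph}h_K\,d\mu_{p,K}}
\end{equation}
holds for all convex bodies $K,L$; the denominator is a positive multiple of the capacity of $K$. For $p=n-2$ this follows from Borell's Brunn--Minkowski inequality \cite{Bor} and Jerison's variational formula \cite{Je}; see \cite[Proposition 8]{CF2}. For $p=n-1$ the Brunn--Minkowski inequality is due to Novaga and Ruffini \cite{NR}, and \eqref{f:mink} is \cite[Proposition 5.6]{RMink}. Taking for $L$ the translates of $K$, we see that $\int\xi\,d\mu_{p,K}=0$.

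The equation will be used only through the following lemma. The reflection argument in its proof is taken from \cite{GuanNi}.

\begin{lemma}\label{l:red}
Let $p\in\{n-2,n-1\}$, and let $K$ be a convex body such that $h_K\mu_{p,K}=c\,\haus$ on $\Sph$ for some $c>0$. Then the origin is interior to $K$, it is the entropy point of $K$, and
\begin{equation}\label{f:M}
r_p(L)\le r_p(K)\av{h_L/h_K}\qquad\text{for every convex body }L.
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_K$. The equation implies $h>0$ almost everywhere, so $h\ge0$ everywhere. Hence $\mu_{p,K}=c\,h^{-1}\haus+\mu_0$, with $\mu_0\ge0$ concentrated on the set $Z:=\{\xi\in\Sph: h(\xi)=0\}$.

Suppose that $Z\neq\emptyset$. Since $\{h=0\}$ is a closed convex cone in $\R^n$, we have $\int\xi\,d\mu_0=te$ for some $t\ge0$ and $e\in Z$. As $\int\xi\,d\mu_{p,K}=0$, it follows that $\av{\xi\cdot e/h}\le0$. On the other hand, if $\xi\cdot e>0$ and $\xi':=\xi-2(\xi\cdot e)e$, then
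\[
h(\xi)\le h(\xi')+2(\xi\cdot e)h(e)=h(\xi').
\]
The inequality is strict near $e$, because $h(-e)>0$. Pairing $\xi$ with $\xi'$ gives $\av{\xi\cdot e/h}>0$, a contradiction.

Thus $h>0$ and $\mu_{p,K}=c\,h^{-1}\haus$. Therefore $\av{\xi/h}=0$, and \eqref{f:mink} becomes \eqref{f:M}.
\end{proof}

\section{Rigidity results for arbitrary convex bodies}\label{sec:rig}

\begin{theorem}\label{t:main}
Let $n\ge4$ and let $K\subset\R^n$ be a convex body. Assume that, for some constant $c>0$,
\[
\eta_K=c\,\haus\qquad\text{as measures on }\Sph .
\]
Then $K$ is a ball centred at the origin.
\end{theorem}

If $\partial K$ is of class $\mathcal C^2$ with Gaussian curvature $G$, the Gauss map sends $G\,d\haus$ to the Hausdorff measure on the sphere. So Theorem \ref{t:main} contains the following statement.

\begin{corollary}\label{c:smooth}
Let $n\ge4$ and let $K\subset\R^n$ be a convex body with boundary of class $\mathcal C^2$. Assume that, for some $c>0$, there is a solution to
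\[
\begin{cases}
\Delta u=0&\text{in }\R^n\setminus K,\\
u=1,\quad |\nabla u|^2\,x\cdot\nu=c\,G&\text{on }\partial K,\\
u(x)\to0&\text{as }|x|\to\infty .
\end{cases}
\]
Then $K$ is a ball centred at the origin.
\end{corollary}

\begin{theorem}\label{t:riesz}
Let $n\ge3$ and let $K\subset\R^n$ be a convex body such that $h_K\,\mu_{n-1,K}=c\,\haus$ on $\Sph$ for some $c>0$. Then $K$ is a ball centred at the origin.
\end{theorem}

The two theorems are proved together, by means of three inequalities. To state them, let $K$ be a convex body with the origin in its interior, put $h=h_K$, and dilate $K$ so that $\av h=1$. We write
\begin{equation}\label{f:not}
h(\xi)=1+s\cdot\xi+g(\xi),\qquad \delta:=1-\av{1/h}^{-1},
\end{equation}
where $s$ is the Steiner point. Thus $g$ contains only spherical harmonics of degree at least two. By Jensen's inequality $0\le\delta<1$, and $\delta=0$ only if $h\equiv1$.

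For an arbitrary convex body $K$, with $\omega=\omega_K$, we also set
\begin{gather*}
\bar x:=\int x\,d\omega,\qquad V:=\int|x-\bar x|^2\,d\omega,\qquad
J:=\frac1{I_p(K)}\iint|x-y|^{2-p}\,d\omega(x)\,d\omega(y),\\
Q_p(K):=\frac{p+2}{p}\Big[(p-2)V+\frac{p+2}{2}J\Big],\qquad \kappa:=2n-p-2 .
\end{gather*}
The functional $Q_p$ is translation invariant and homogeneous of degree two.

\begin{proposition}\label{p:holder}
Assume that the origin is the entropy point of $K$ and that $\av h=1$. Then
\begin{equation}\label{f:holder}
\tfrac34(n-1)\,\delta\le\av{|\nabla g|^2-g^2}\qquad\text{and}\qquad |s|^2\le2n\,\delta .
\end{equation}
\end{proposition}

\begin{proposition}\label{p:proj}
Let $0<p<n$. Assume that $K$ has the origin in its interior, that $\av h=1$, and that \eqref{f:M} holds. Then
\begin{equation}\label{f:proj}
Q_p(K)\le\kappa\big(1+\av{g^2}\big)-(p+2)\av{|\nabla g|^2}+\frac{p(p-2)}{5p+8}\,|s|^2 .
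\end{equation}
\end{proposition}

\begin{proposition}\label{p:energy}
Let $p\in\{n-2,n-1\}$ with $p\ge2$. Then $Q_p(K)\ge\kappa\, r_p(K)^2$ for every convex body $K$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:riesz}]
Let $p=n-2$ or $p=n-1$, respectively. In both cases $p\ge2$ and $0<\kappa\le n\le p+2$. The conclusions of Lemma \ref{l:red} are invariant under dilations, so we may assume $\av h=1$. Put $r=r_p(K)$.

\smallskip
{\it -- Lower bound for $r$.} Choosing $L=B$ in \eqref{f:M} gives $r\ge1-\delta$. Hence
\begin{equation}\label{f:low}
r^2\ge1-2\delta .
\end{equation}

{\it -- Upper bound for $r$.} By Propositions \ref{p:energy} and \ref{p:proj}, and since $\kappa\le p+2$,
\[
\kappa r^2\le\kappa-(p+2)\av{|\nabla g|^2-g^2}+\frac{p-2}{5}|s|^2 .
\]
We insert \eqref{f:holder} and use $n\le p+2$ to get
\begin{equation}\label{f:up}
\kappa r^2\le\kappa-(p+2)\Big[\frac34(n-1)-\frac25(p-2)\Big]\delta .
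\end{equation}

{\it -- Conclusion.} If $\delta>0$, then \eqref{f:low} and \eqref{f:up} imply
\begin{equation}\label{f:num}
\frac34(n-1)\le\frac{2\kappa}{p+2}+\frac25(p-2).
\end{equation}
For $p=n-2$ this reads $\frac94+\frac34(n-4)\le2+\frac25(n-4)$, which is false for every $n\ge4$.

For $p=n-1$ the right-hand side of \eqref{f:num} is $\frac{2(n-1)}{n+1}+\frac25(n-3)$. It equals $1$ if $n=3$ and $\frac85$ if $n=4$, and it is less than $\frac{14}5+\frac25(n-5)$ if $n\ge5$. In each case it is less than $\frac34(n-1)$.

Therefore $\delta=0$, and $h$ is constant.
\end{proof}

\section{A reverse H\"older inequality at the entropy point}\label{sec:holder}

In this section $d:=n-1$, and $\Delta$ is the Laplacian on $\Sph$. We use the case $k=1$ of the Full Rank Theorem of Guan and Ma \cite{GM}, which reads as follows.

\smallskip
{\it Let $f$ be a smooth positive function on $\Sph$ such that $1/f$ is a support function, and let $\Delta w+dw=df$. If $\nabla^2w+w\,\mathrm{Id}$ is positive semidefinite everywhere, then it is positive definite everywhere.}
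\smallskip

Only the following consequence is needed.

\begin{lemma}\label{l:GM}
Let $h$ be a smooth positive support function with $\av{\xi/h}=0$. Let $w$ be the solution of $\Delta w+dw=d/h$ which is orthogonal to the linear functions. Then $w\ge0$.
\end{lemma}

\begin{proof}
Let $h=h_K$. For $t\in[0,1]$, let $h_t$ be the support function of $(1-t)B+tK$, translated so that its entropy point is the origin. Since $\av{\xi/h_t}=0$, the equation $\Delta w_t+dw_t=d/h_t$ has a unique solution orthogonal to the linear functions. The entropy point is continuous in $t$, so $h_t$ and $w_t$ are continuous in $t$ with values in $\mathcal C^\infty(\Sph)$.

The set of $t$ for which $\nabla^2w_t+w_t\,\mathrm{Id}$ is everywhere positive definite contains $0$ and is open. By the Full Rank Theorem it is also closed. Hence $w=w_1$ is the support function of a convex body. The Steiner point of this body is the origin, so $w\ge0$.
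\end{proof}

\begin{proof}[Proof of Proposition \ref{p:holder}]
We may assume that $h$ is smooth. Indeed, we can approximate $K$ by bodies with smooth support functions, move their entropy points to the origin, and normalize them. The resulting support functions converge uniformly to $h$, and their gradients converge boundedly almost everywhere.

Put $f:=(1-\delta)/h$, so that
\[
\av f=1,\qquad\av{f\xi}=0,\qquad\av{hf}=1-\delta,\qquad\av{1/f}=(1-\delta)^{-1}.
\]
Let $1+v$ be the solution of $\Delta w+dw=df$ orthogonal to the linear functions. By Lemma \ref{l:GM} we have $v\ge-1$. Expand $v=\sum_{k\ge2}v_k$ and $g=\sum_{k\ge2}g_k$ in spherical harmonics, and set
\[
\lambda_k:=k(k+n-2),\qquad a_k:=\frac{\lambda_k}{d}-1>1\qquad(k\ge2).
\]
Then $f=1-\sum a_kv_k$. Consequently
\begin{equation}\label{f:spec}
-\av{vf}=\sum a_k\av{v_k^2},\qquad \delta=-\av{gf}=\sum a_k\av{g_kv_k}.
\end{equation}

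{\it -- Estimate of $v$.} We use the Cauchy--Schwarz inequality in a way modelled on Gage's proof of his inequality for convex curves \cite{Gage}. Let $\tau:=(1+\frac34v)^{1/2}$. Since $\tau\ge\frac12$, we have $|\tau-1|=\frac34|v|/(\tau+1)\le\frac12|v|$. Since moreover $\av{\tau^2}=1$,
\[
\av\tau^2\ge2\av\tau-1=1-\av{(\tau-1)^2}\ge1-\tfrac14\av{v^2}.
\]
On the other hand,
\[
\av\tau^2\le\av{\tau^2f}\av{1/f}=\frac{1+\frac34\av{vf}}{1-\delta}.
\]
Thus $1+\frac34\av{vf}\ge(1-\delta)(1-\frac14\av{v^2})\ge1-\delta-\frac14\av{v^2}$. By \eqref{f:spec} this means
\begin{equation}\label{f:v}
\sum(3a_k-1)\av{v_k^2}\le4\delta .
\end{equation}

{\it -- Estimate of $\delta$.} As $\lambda_k-1=da_k+d-1$, $a_k>1$ and $d\ge2$, we have
\[
(3a_k-1)(\lambda_k-1)-3da_k^2=(2d-3)a_k-(d-1)\ge0 .
\]
Together with \eqref{f:spec} and \eqref{f:v}, this gives
\[
\delta^2\le\Big(\sum(\lambda_k-1)\av{g_k^2}\Big)\Big(\sum\frac{a_k^2}{\lambda_k-1}\av{v_k^2}\Big)
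\le\av{|\nabla g|^2-g^2}\,\frac{4\delta}{3d}.
\]
The first inequality in \eqref{f:holder} follows.

\smallskip
{\it -- Estimate of $s$.} Choose coordinates with $s=|s|e_1$. By convexity $\partial_ih$ is nondecreasing in the variable $\xi_i$. Pairing each point with its reflection in $\{\xi_i=0\}$, we get $\av{\xi_i\partial_ih}\ge0$. These $n$ numbers add up to $\av h=1$, so each of them is at most $1$. Applying \eqref{f:div} to $F=\xi_1h$ we find
\[
(n+1)\av{\xi_1^2h}=1+\av{\xi_1\partial_1h}\le2 .
\]
Moreover $\av{(h-1+\delta)^2/h}=1-2(1-\delta)+(1-\delta)=\delta$. Hence
\[
|s|^2=n^2\av{(h-1+\delta)\,\xi_1}^2\le n^2\,\delta\av{\xi_1^2h}\le2n\,\delta .\qedhere
\]
\end{proof}

\section{Projective variations and moments of the equilibrium measure}\label{sec:proj}

\begin{proof}[Proof of Proposition \ref{p:proj}]
Let $\omega=\omega_K$, and denote by $\E$ the integral over $K\times K$ with respect to
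\[
I_p(K)^{-1}\,|x-y|^{-p}\,d\omega(x)\,d\omega(y).
\]
This is a probability measure which does not charge the diagonal. Both its marginals equal $\omega$, because the equilibrium potential is constant $\omega$-a.e. For $x\ne y$ put
\[
e:=\frac{x-y}{|x-y|},\qquad m:=\frac{x+y}2,\qquad q:=m-(m\cdot e)e .
\]
Thus $q$ is the point closest to the origin on the line through $x$ and $y$. Let
\[
S:=\int|x|^2\,d\omega=V+|\bar x|^2,\qquad R:=\av{|Dh|^2}.
\]
Then $\E|x-y|^2=J$ and $\E|m|^2=S-\frac14J$.

Let $T$ be a bi-Lipschitz map on $K$, let $\varphi$ be positive and continuous on $K$, and let $L\supset T(K)$ be a convex body. We use the normalized image of $\varphi\,\omega$ under $T$ as a competitor for $I_p(L)$. By \eqref{f:M} we obtain
\begin{equation}\label{f:T}
\Big(\int\varphi\,d\omega\Big)^2\le\av{h_L/h}^p\;
\E\Big[\varphi(x)\varphi(y)\frac{|x-y|^p}{|T(x)-T(y)|^p}\Big].
\end{equation}
Equality holds if $T$ is the identity, $\varphi=1$ and $L=K$. We apply \eqref{f:T} to two families of maps.

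\smallskip
{\it -- A first variation.} Take $T(x)=x+\varepsilon|x|^2x$ with $|\varepsilon|$ small, $\varphi=1$, and $L$ the convex hull of $T(K)$. The function $h_L(\xi)=\max_{x\in K}T(x)\cdot\xi$ is uniformly Lipschitz in $\varepsilon$. If $h$ is differentiable at $\xi$, the maximizer for $\varepsilon=0$ is unique, and the derivative at $\varepsilon=0$ is $|Dh(\xi)|^2h(\xi)$. Furthermore
\[
\frac{(|x|^2x-|y|^2y)\cdot(x-y)}{|x-y|^2}=\frac{|x|^2+|y|^2}{2}+2(m\cdot e)^2 .
\]
The right-hand side of \eqref{f:T} is minimal at $\varepsilon=0$, so its derivative vanishes there. This gives $R=S+2\,\E(m\cdot e)^2$, that is,
\begin{equation}\label{f:q}
\E|q|^2=\tfrac32S-\tfrac14J-\tfrac12R .
\end{equation}

{\it -- Projective maps: the support function.} For small $b\in\R^n$ let
\[
T_b(x):=\frac{x}{1-b\cdot x}.
\]
The set $T_b(K)$ is a convex body. Let $h_b$ be its support function, and put $\Phi(b):=\av{h_b/h}$. In the rest of this proof, $\nabla_b$ and $\Delta_b$ are the gradient and the Laplacian with respect to $b$.

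We have $\nabla_b(T_b(x)\cdot\xi)=(T_b(x)\cdot\xi)\,T_b(x)$. Arguing as above, $h_b(\xi)$ is uniformly Lipschitz in $b$, and for each $b$ we have $\nabla_bh_b=h_b\,Dh_b$ at almost every $\xi$. By dominated convergence, and by \eqref{f:div} with $F=h_b^2/h$,
\[
\nabla_b\Phi(b)=\frac12\av{\frac{D(h_b^2)}{h}}=\frac12\av{h_b^2\Big(\frac{n\xi}{h}+\frac{Dh}{h^2}\Big)}.
\]
The last expression contains no derivative of $h_b$, so we can differentiate once more. The Hessian of $\Phi$ is $\av{h_b\,Dh_b\otimes(n\xi/h+Dh/h^2)}$. It is continuous in $b$, since $Dh_{b_j}\to Dh_b$ boundedly a.e.\ when $b_j\to b$. Thus $\Phi$ is of class $\mathcal C^2$, and
\begin{equation}\label{f:Phi}
\Phi(0)=1,\qquad\nabla_b\Phi(0)=s,\qquad\Delta_b\Phi(0)=n\av{h^2}+R .
\end{equation}

{\it -- Projective maps: the energy.} Choose $\varphi_b(x):=(1-b\cdot x)^{-p-1}$ and put $M(b):=\int\varphi_b\,d\omega$. Then
\begin{equation}\label{f:mass}
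M(0)=1,\qquad\nabla_bM(0)=(p+1)\bar x,\qquad\Delta_bM(0)=(p+1)(p+2)S .
\end{equation}
Writing $x$ and $y$ as $q$ plus multiples of $e$, one finds
\[
T_b(x)-T_b(y)=|x-y|\,\frac{(1-b\cdot q)\,e+(b\cdot e)\,q}{(1-b\cdot x)(1-b\cdot y)}.
\]
Therefore the integrand of $\E$ in \eqref{f:T} is
\[
F_b(x,y)=\frac{\big[(1-b\cdot q)^2+|q|^2(b\cdot e)^2\big]^{-p/2}}{(1-b\cdot x)(1-b\cdot y)}.
\]
It is smooth in $b$ near $0$, with derivatives bounded uniformly in $x,y$, and
\[
\log F_b=b\cdot(2m+pq)+\tfrac12\big[(b\cdot x)^2+(b\cdot y)^2+p(b\cdot q)^2-p|q|^2(b\cdot e)^2\big]+O(|b|^3).
\]
The Laplacians of the last two terms in the bracket cancel. Since $m\cdot q=|q|^2$, we get
\[
\Delta_bF_b\big|_{b=0}=|x|^2+|y|^2+4|m|^2+p(p+4)|q|^2 .
\]
Let $\mathcal I(b):=\E F_b$. Then $\mathcal I(0)=1$ and, by \eqref{f:q},
\begin{equation}\label{f:I}
\Delta_b\mathcal I(0)=\tfrac32(p+2)^2S-\tfrac14(p+2)^2J-\tfrac12p(p+4)R .
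\end{equation}

{\it -- The second variation.} By \eqref{f:T}, the function $p\log\Phi+\log\mathcal I-2\log M$ has a minimum at $b=0$. Its gradient vanishes there, so $\nabla_b\mathcal I(0)=2(p+1)\bar x-ps$. Its Laplacian is nonnegative there, so by \eqref{f:Phi} and \eqref{f:mass}
\begin{multline*}
0\le p\big(n\av{h^2}+R-|s|^2\big)+\Delta_b\mathcal I(0)-|2(p+1)\bar x-ps|^2\\
-2(p+1)(p+2)S+2(p+1)^2|\bar x|^2 .
\end{multline*}
We insert \eqref{f:I} and $S=V+|\bar x|^2$, and multiply by $2/p$. The result is
\[
Q_p(K)+(5p+8)|\bar x|^2-8(p+1)\,\bar x\cdot s+2(p+1)|s|^2\le2n\av{h^2}-(p+2)R .
\]
By \eqref{f:not} we have $\av{h^2}=1+\av{g^2}+|s|^2/n$ and $R=1+\av{g^2+|\nabla g|^2}+|s|^2$. Hence
\[
Q_p(K)+P\le\kappa\big(1+\av{g^2}\big)-(p+2)\av{|\nabla g|^2},
\]
where $P:=(5p+8)|\bar x|^2-8(p+1)\,\bar x\cdot s+(3p+2)|s|^2$. Minimizing over $\bar x$ gives
\[
P\ge\Big(3p+2-\frac{16(p+1)^2}{5p+8}\Big)|s|^2=-\frac{p(p-2)}{5p+8}\,|s|^2,
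\]
and \eqref{f:proj} follows.
\end{proof}

We turn to Proposition \ref{p:energy}. For $p=n-2>2$ it amounts to the known fact that the Riesz energy of exponent $n-4$ with a quadratic external field is minimized by the uniform measure on a sphere, see \cite{CSW}; the short proof is included below. Only when $p=n-1>2$ do we need a further result, due to Clark and Laugesen \cite[Theorem 1.2]{CL}: \emph{among compact subsets of $\R^n$ of given Riesz $(n-1)$-capacity, the ball centred at the origin minimizes the second moment of the equilibrium measure.}

\begin{proof}[Proof of Proposition \ref{p:energy}]
We may assume that $\bar x=0$ and $r_p(K)=1$, so that $I_p(K)=I_p(B)$. Denote by $V_B,J_B$ the values of $V,J$ for the unit ball.

If $p=n-2$, the measure $\omega_B$ is uniform on $\Sph$. If $p=n-1$, it is the projection of the uniform measure on $\mathbb S^n$. In both cases its potential is at most $I_p(B)$, with equality on $B$, see \cite{Lan}, and $V_B=n/(p+2)$. Put $\beta:=(p-2)(n-p)/n$. We claim that
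\begin{equation}\label{f:claim}
J+\beta V\ge J_B+\beta V_B,\qquad J_B=\frac{2(n-p)}{p+2}.
\end{equation}

If $p=2$, then $\beta=0$ and $J=J_B=1/I_2(B)$. Evaluating the potential of $\omega_B$ at the origin gives $I_2(B)=1$ for $n=4$ and $I_2(B)=2$ for $n=3$. So \eqref{f:claim} holds.

If $p>2$, let
\[
\Psi(x):=I_p(B)^{-1}\int|x-y|^{2-p}\,d\omega_B(y).
\]
This function is radial. It is of class $\mathcal C^1$, because the potential of $\omega_B$ with the more singular kernel $|x|^{-p}$ is bounded. Since $\Delta|x|^{2-p}=-n\beta|x|^{-p}$, the function $\Psi+\frac\beta2|x|^2$ is subharmonic in $\R^n$ and harmonic in the interior of $B$. Being radial, it is constant on $B$ and not smaller than this constant elsewhere. Integrating it against $\omega_K$ and against $\omega_B$, we get
\[
\int\Psi\,d\omega_K+\frac\beta2V\ge J_B+\frac\beta2V_B .
\]
The kernel $|x|^{2-p}$ is positive definite, so $J+J_B\ge2\int\Psi\,d\omega_K$. This proves the inequality in \eqref{f:claim}. Next, symmetrizing in $x$ and $y$ shows that $\int x\cdot D\Psi\,d\omega_B=-\frac{p-2}2J_B$. On the other hand $D\Psi=-\beta x$ on $B$. Hence $J_B=2\beta V_B/(p-2)$, and the claim is proved.

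Finally,
\[
(p-2)V+\frac{p+2}2J=\frac{p+2}{2}(J+\beta V)+\frac{p(p-2)(p+2-n)}{2n}\,V .
\]
The last coefficient vanishes if $p=n-2$ or $p=2$. Otherwise it is positive, and $V\ge V_B$ by the theorem of Clark and Laugesen. Therefore
\[
Q_p(K)\ge Q_p(B)=\frac{n(p-2)+(n-p)(p+2)}{p}=\kappa .\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:final}

\begin{remark}
We expect Theorem \ref{t:main} to hold also for $n=3$, but we have not been able to prove it. In that dimension the centroid hypothesis of \cite{CF} therefore remains. Lemma \ref{l:red} and Propositions \ref{p:holder} and \ref{p:proj} are valid for $n=3$ and $p=1$. However, the variance enters $Q_1=\frac92J-3V$ with a negative sign, and Proposition \ref{p:energy} fails. For example, along ellipsoids flattening to a unit disc, $J$ and $V$ both tend to $\frac23$, so that $Q_1\to1$, whereas $\kappa r_1^2\to12/\pi^2>1$. In addition, the constant $\frac34(n-1)$ in \eqref{f:holder} exceeds $2$ only for $n\ge4$.
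\end{remark}

\begin{remark}
The proof uses the equation only through Lemma \ref{l:red}. Since \eqref{f:M}, applied to the translates of $K$, already forces the origin to be the entropy point, we have obtained the following characterization. Let $p\in\{n-2,n-1\}$ with $p\ge2$. Then the centred balls are the only convex bodies with the origin in their interior which minimize $L\mapsto\av{h_L/h_K}$ among the convex bodies with the same capacity as $K$.
\end{remark}

\end{document}
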